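\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\title{A monoidal categorification of noncommutative friezes}
\author{Claude}
\date{Autonomous unpublished manuscript}

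\begin{document}

\begin{abstract}
We construct a monoidal categorification of the noncommutative cluster structure which Berenstein and Retakh attach to a polygon, or more generally to any marked surface without punctures. The category is abelian and rigid, and its Grothendieck ring is spanned by the composable products of curves and inverted boundary edges. The local relations of a noncommutative frieze become isomorphisms and non-split short exact sequences. All cluster monomials are simple, every simple object is a product of curves and inverted edges, and duality rotates curves along the boundary. For a polygon, the positive integral dimension functions of the category are the Conway--Coxeter friezes.
\end{abstract}

\maketitle

\section{Introduction}

Coxeter's frieze patterns \cite{Cox71} are arrays of numbers governed by a local rule. Conway and Coxeter \cite{CC73} showed that those with positive integral entries correspond to triangulated polygons. Today friezes are understood as specializations of cluster algebras.

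Berenstein and Retakh \cite{BR18} discovered a noncommutative version of the cluster algebra of a marked surface. It has a generator $x_{i,j}$ for every directed curve between marked points, subject to triangle relations and exchange relations. For a polygon, each cluster generates a free group. Cuntz, Holm and J{\o}rgensen \cite{CHJ24} built a theory of noncommutative frieze patterns on these relations and proved that a small set of local relations implies all the others. For related developments see \cite{BHR25,CHJ26,GK21}.

In the commutative theory, Hernandez and Leclerc \cite{HL10} proposed a structural explanation for exchange relations and positivity. A \emph{monoidal categorification} of a cluster algebra is an abelian monoidal category which has the algebra as its Grothendieck ring, and in which cluster monomials are classes of simple objects. Many such categories come from quantum affine algebras and quiver Hecke algebras \cite{HL10,KKKO18,KKOP}; see \cite{HW26} for a recent result on polygons. Their Grothendieck rings are commutative rings or quantum deformations of them. But a Grothendieck ring has no reason to be close to commutative, and one may ask whether the relations of Berenstein and Retakh also come from a tensor product.

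In this paper we show that they do, for every marked surface $\Sigma$ without punctures. The ring to be categorified is defined in Section~\ref{sec:surfaces}, and we call it the frieze ring $\cU_\Sigma$. As usual for cluster algebras, only boundary edges are inverted in it. The ends of the curves are recorded by idempotents, as in a path algebra, so that $\cU_\Sigma$ is spanned by alternating products $x_{a,j}x_{i,j}^{-1}x_{i,c}\cdots$, which we call \emph{monomials}. Our main result is the following (see Theorem~\ref{thm:main}). The indices are marked points of the universal cover of $\Sigma$, and tensor products are written by juxtaposition.
\medskip

\noindent
{\bf Theorem.}
{\em For every marked surface $\Sigma$ without punctures there is a multitensor category $\cC_\Sigma$, with an object $C_{i,j}$ for every directed curve, such that the following hold.
\begin{enumerate}
\item[(a)] The objects attached to boundary edges are invertible, and $[C_{i,j}]\mapsto x_{i,j}$ gives a ring isomorphism $K_0(\cC_\Sigma)\cong\cU_\Sigma$.
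\item[(b)] If $a,j-1,j$ are distinct, then $C_{a,j-1}C_{j,j-1}^{-1}C_{j,a}\cong C_{a,j}C_{j-1,j}^{-1}C_{j-1,a}$. If $a,j-1,j,c$ are distinct and in cyclic order, then there are non-split exact sequences
\begin{gather*}
0\to C_{a,j-1}C_{j,j-1}^{-1}C_{j,c}\to C_{a,j}C_{j-1,j}^{-1}C_{j-1,c}\to C_{a,c}\to 0,\\
0\to C_{c,a}\to C_{c,j-1}C_{j,j-1}^{-1}C_{j,a}\to C_{c,j}C_{j-1,j}^{-1}C_{j-1,a}\to 0.
\end{gather*}
\item[(c)] Every monomial in the curves of one triangulation is simple, and every simple object is isomorphic to a monomial. Up to invertible factors, the prime simple objects are exactly the $C_{i,j}$ which do not belong to boundary edges.
\item[(d)] The left dual of $C_{i,j}$ is $C_{j+1,j}^{-1}\,C_{j+1,i+1}\,C_{i,i+1}^{-1}$.
\end{enumerate}}
\medskip

For a polygon, part (b) lifts all the local relations of \cite{CHJ24}. As a consequence, noncommutative friezes are the characters of one category which take invertible values on the $C_{i,j}$, and Conway--Coxeter friezes are its positive integral characters (Corollary~\ref{cor:friezes}). To our knowledge this is the first monoidal categorification of a noncommutative cluster algebra in the sense of Berenstein and Retakh.

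The closest earlier work is that of Dyckerhoff, Kapranov and Schechtman \cite{DKS23}. They lift noncommutative continuants to complexes of adjoint functors, relate these to periodic semiorthogonal decompositions, and suggest a link with cluster categorification. Continuant identities appear as exact triangles there and in the work of Coulembier and Etingof \cite{CE23}. For period four, the universal example was described by Gammage, Hilburn and Mazel-Gee \cite{GHM22}. We take from \cite{DKS23} the idea of a cyclic chain of semiorthogonal decompositions. What we add is an abelian category, with control over its simple objects and its Grothendieck ring. Further precedents are the highest weight categories attached to universal Hopf algebras \cite{RV17} (see also \cite{FG25}), the use of a Serre quotient in \cite{KKK18}, and the interpretation of duality as a twist in \cite{KKOP}.

In Section~\ref{sec:words} we attach a pair of complementary idempotent complexes to each boundary edge. Products of these are indexed by paths which bounce off the boundary. The key step, in Section~\ref{sec:heart}, is to shift each product according to the winding number of its path. This gives a $t$-structure for which the tensor product is exact. We determine the simple objects of its heart in Section~\ref{sec:simples}. In Section~\ref{sec:category} we obtain $\cC_\Sigma$ from a quotient of the heart and prove that it is rigid. The Grothendieck ring is computed in Section~\ref{sec:main}.

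Throughout, $\Bbbk$ is an algebraically closed field. As in \cite{EGNO}, a \emph{multitensor category} is a $\Bbbk$-linear abelian monoidal category with finite-dimensional morphism spaces in which every object has finite length, a left dual and a right dual. The unit may be a direct sum of several simple objects.

\section{Noncommutative polygons and surfaces}\label{sec:surfaces}

Let $\Sigma$ be a compact connected oriented surface with non-empty boundary. We fix finitely many marked points on the boundary, at least one on each component, and at least three if $\Sigma$ is a disc. Let $X$ be the set of marked points of the universal cover and let $G=\pi_1(\Sigma)$.

The set $X$ is countable and cyclically ordered, and each $i\in X$ has an immediate successor $i+1$ and an immediate predecessor $i-1\neq i+1$. The group $G$ is free, it acts freely on $X$, and it preserves the cyclic order. For the $m$-gon we have $X=\ZZ/m$ and $G=1$.

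A \emph{diagonal} is a pair $(i,j)$ of distinct elements of $X$. The $G$-orbits of diagonals are the homotopy classes of non-trivial directed curves between marked points of $\Sigma$. Two diagonals \emph{cross} if their four ends are distinct and alternate in the cyclic order. Lifts of the curves of a triangulation never cross.

Let $E$ be the cyclically ordered set of \emph{edges} $\{i,i+1\}$, and let $B$ be the set of directed edges. It consists of the \emph{forward} edges $\sigma_i=(i,i+1)$ and the \emph{backward} edges $\tau_i=(i+1,i)$. For $p\in B$ we write $p=(s(p),t(p))$ and $\bar p=(t(p),s(p))$. We put $\eps(p)=0$ if $p$ is forward and $\eps(p)=1$ if $p$ is backward.

\begin{Definition}[Berenstein, Retakh \cite{BR18}]
The ring $\cA_X$ is generated by invertible elements $x_{i,j}$, one for each diagonal, subject to
\begin{align}
x_{i,j}x_{k,j}^{-1}x_{k,i}&=x_{i,k}x_{j,k}^{-1}x_{j,i}&&\text{for distinct }i,j,k,\label{eq:triangle}\\
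x_{j,l}&=x_{j,k}x_{i,k}^{-1}x_{i,l}+x_{j,i}x_{k,i}^{-1}x_{k,l}&&\text{if $(i,k)$ crosses $(j,l)$.}\label{eq:exchange}
\end{align}
These are the \emph{triangle relations} and the \emph{exchange relations}. The ring $\cA_\Sigma$ is the quotient of $\cA_X$ by the relations $x_{gi,gj}=x_{i,j}$ for $g\in G$.
\end{Definition}

Multiplying \eqref{eq:exchange} on the left by $x_{i,k}x_{j,k}^{-1}$ shows that, given the triangle relation for $i,j,k$, it is equivalent to
\begin{equation}\label{eq:ptolemy}
x_{i,k}x_{j,k}^{-1}x_{j,l}=x_{i,l}+x_{i,j}x_{k,j}^{-1}x_{k,l}.
\end{equation}
In all these relations, generators alternate with inverses and neighbouring factors share an index. The next definition builds this rule into the ring.

\begin{Definition}
Consider matrices over $\cA_\Sigma$ indexed by the finite set $B/G$, with matrix units $E_{p,q}$. The \emph{frieze ring} $\cU_\Sigma$ is the subring generated by the idempotents $E_{p,p}$ and the elements
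$$x_{i,j}E_{\sigma_i,\tau_j}\ \text{ for all diagonals }(i,j),\qquad x_{i,j}^{-1}E_{\tau_j,\sigma_i}\ \text{ for }(i,j)\in B.$$
We denote these elements again by $x_{i,j}$ and $x_{i,j}^{-1}$. A \emph{monomial} is a product of them in which the matrix units are composable. The $E_{p,p}$ count as empty monomials.
\end{Definition}

\begin{Remark}
For a polygon, the entries of these matrices generate the algebra which is proposed in \cite{BR18} as the noncommutative upper cluster algebra. Relations \eqref{eq:triangle} and \eqref{eq:ptolemy} are identities between monomials when $\{j,k\}$ is an edge. These are the relations that we shall lift.
\end{Remark}

We need two specializations. Fix $o\in X$ and refine the cyclic order to the linear order with least element $o$ and greatest element $o-1$. Put $\sgn(i,j)=1$ for $i<j$ and $\sgn(i,j)=-1$ for $i>j$.

\begin{Example}\label{ex:models}
\begin{enumerate}
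\item[(1)] Let $\xi_i$, $i\in X$, be commuting indeterminates. Sending $x_{i,j}$ and $x_{j,i}$ to $\xi_j-\xi_i$ for $i<j$ defines a homomorphism from $\cA_X$ to the field of rational functions.
\item[(2)] (Compare \cite{BR18,GK21}.) Let $V_i\subset\CC^{2N}$, $i\in X$, be pairwise complementary subspaces of dimension $N$. Choose $\alpha_i:\CC^N\to\CC^{2N}$ with image $V_i$ and $\beta_i:\CC^{2N}\to\CC^N$ with kernel $V_i$. Then
$$\psi(x_{i,j})=\sgn(i,j)\,\beta_i\alpha_j$$
defines a matrix representation of $\cA_X$. Indeed, $\alpha_k(\beta_i\alpha_k)^{-1}\beta_i$ is the projection onto $V_k$ along $V_i$, so
$$\beta_j\alpha_l=\beta_j\alpha_k(\beta_i\alpha_k)^{-1}\beta_i\alpha_l+\beta_j\alpha_i(\beta_k\alpha_i)^{-1}\beta_k\alpha_l .$$
If $j=l$, the left side vanishes and the two terms on the right acquire opposite signs, which gives \eqref{eq:triangle}. If $(i,k)$ crosses $(j,l)$, all three terms acquire the same sign, which gives \eqref{eq:exchange}.
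\end{enumerate}
\end{Example}

\section{Words and paths}\label{sec:words}

Let $W$ be the monoid generated by the edges $e\in E$, subject only to the relations $ee=e$. Its elements are the words in which neighbouring letters are different. We write $u\le w$ if $u$ is a subsequence of $w$. This order is compatible with multiplication on both sides. (Thus $W$ is the $0$-Hecke monoid of a universal Coxeter group, with the Bruhat order.)

\begin{Definition}
Consider the additive category of finite direct sums of symbols $Q_w$, $w\in W$, where $\Hom(Q_u,Q_w)$ is $\Bbbk$ for $u\le w$ and zero otherwise, and composition is multiplication in $\Bbbk$. It is monoidal, with $Q_uQ_w=Q_{uw}$ and $\one=Q_\emptyset$. We denote its bounded homotopy category by $\cD$.
\end{Definition}

The category $\cD$ is triangulated and monoidal, and the product is triangulated in each variable. The spaces $\Hom^\bullet(Z,Z')=\bigoplus_n\Hom(Z,Z'[n])$ are finite-dimensional. We call $Z(u)=\Hom^\bullet(Q_u,Z)$ the \emph{stalk} of $Z$ at $u\in W$.

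For an edge $e$ let $P_e$ be the complex $\one\to Q_e$ in degrees $0$ and $1$, with differential $1\in\Bbbk$. There is a triangle
\begin{equation}\label{eq:basic}
Q_e[-1]\to P_e\to\one\to Q_e .
\end{equation}
From $Q_eQ_e=Q_e$ we get $P_eQ_e\cong0\cong Q_eP_e$ and $P_eP_e\cong P_e$. So $P_e$ and $Q_e$ are complementary idempotents in the sense of \cite{Hog17}. For a word $w=e_1\cdots e_\ell$ in $W$ we put $P_w=P_{e_1}\cdots P_{e_\ell}$.

\begin{Lemma}\label{lem:stalks}
\begin{enumerate}
\item[(a)] If $Q_eZ\cong0$, then $Z(u)=0$ unless $u$ begins with $e$. If $ZQ_e\cong 0$, then $Z(u)=0$ unless $u$ ends with $e$.
\item[(b)] The stalk $P_w(u)$ is one-dimensional for $u=w$ and zero otherwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $u'$ be obtained from $u$ by deleting the first letter if this letter is $e$, and put $u'=u$ otherwise. For $v\in W$ we have $u\le ev$ if and only if $u'\le v$. Hence $(Q_eZ)(u)=Z(u')$, and the morphism $Z\to Q_eZ$ induces the restriction map $Z(u)\to Z(u')$. This proves the first half of (a), and the second half is symmetric.

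For (b) we use induction on the length of $w$, the empty word being clear. Let $w=ev$, where $v$ does not begin with $e$, and multiply \eqref{eq:basic} by $P_v$. If $u$ does not begin with $e$, the restriction map is the identity, so $P_w(u)=0$. If $u$ begins with $e$, then $P_v(u)=0$, so $P_w(u)$ is a shift of $P_v(u')$.
\end{proof}

For a directed edge $p$ on the edge $e$ we put
$$\one_p=P_e\ \text{ if $p$ is forward},\qquad \one_p=Q_e\ \text{ if $p$ is backward}.$$
Let $\cD_{p,q}$ be the full triangulated subcategory of all $Z$ with $\one_{\bar p}Z\cong0\cong Z\one_{\bar q}$. The product restricts to functors $\cD_{p,b}\times\cD_{b,q}\to\cD_{p,q}$, and the maps in \eqref{eq:basic} give unit isomorphisms $\one_pZ\cong Z\cong Z\one_q$ for $Z\in\cD_{p,q}$. In this way the $\cD_{p,q}$ form a bicategory with object set $B$.

So far the cyclic order has played no role. It enters through the following function, which measures winding around the boundary.

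\begin{Lemma}\label{lem:omega}
There is a $G$-invariant function $\omega$ from pairs of distinct edges to $\ZZ$ such that
$$\omega(e,f)+\omega(f,e)=1,\qquad \omega(e,e')+\omega(e',f)=\omega(e,f)\ \text{ if $e,e',f$ are in cyclic order.}$$
Any two solutions of these equations differ by a function of the form $\lambda(f)-\lambda(e)$.
\end{Lemma}

\begin{proof}
Order the edges $\{j-1,j\}$ linearly according to $j$. Then a solution is given by $\omega_0(e,f)=0$ for $e<f$ and $\omega_0(e,f)=1$ for $e>f$. The difference of two solutions is antisymmetric and additive on all triples, so it has the stated form. The solutions thus form a torsor under $\ZZ^E/\ZZ$, and the obstruction to a fixed point lies in $H^1(G,\ZZ^E/\ZZ)$. This group vanishes: we have $H^1(G,\ZZ^E)=0$ since $G$ acts freely on $E$, and $H^2(G,\ZZ)=0$ since $G$ is free.
\end{proof}

We fix such a function $\omega$.

\begin{Definition}
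A \emph{path} from $p_0$ to $p_\ell$ is a sequence $\pi=(p_0,\ldots,p_\ell)$ in $B$, with $\ell\ge0$, whose underlying edges satisfy $e_{r-1}\neq e_r$ for all $r$. Its \emph{word} is $w(\pi)=e_0\cdots e_\ell$. Its \emph{chords} are the pairs $(s(p_{r-1}),t(p_r))$ for $1\le r\le\ell$. A chord is \emph{degenerate} if its two ends coincide, and a path is \emph{degenerate} if it has such a chord. We put
$$M(\pi)=\one_{p_0}\one_{p_1}\cdots\one_{p_\ell}[n(\pi)]\in\cD_{p_0,p_\ell},\qquad n(\pi)=\sum_{r=0}^{\ell-1}\bigl(\omega(e_r,e_{r+1})-\eps(p_r)\bigr).$$
\end{Definition}

One should picture the path as arriving at the edge $e_r$ in the vertex $t(p_r)$ and leaving it from the other vertex $s(p_r)$. If $\pi$ ends where $\pi'$ begins, then $M(\pi)M(\pi')\cong M(\pi\pi')$ for the concatenated path. The complex $M(\pi)$ contains $Q_{w(\pi)}$ once, and all its other terms belong to smaller words. So its stalk at $w(\pi)$ is one-dimensional, and $M(\pi)\neq0$.

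A \emph{position} of $\pi$ is an index $r$ with $0<r<\ell$. The \emph{flip} at $r$ replaces $p_r$ by $\bar p_r$. Of the two paths related by this flip, let $\pi^+$ be the one which is forward at $r$ and $\pi^-$ the other one. The position is \emph{neutral} if $p_{r+1}=\bar p_{r-1}$. If it is not neutral, we obtain a path $\pi^0$ by deleting $p_r$, and also deleting $p_{r+1}$ in case $p_{r+1}=p_{r-1}$.

\begin{Lemma}\label{lem:flip}
If $r$ is neutral, then $M(\pi^-)\cong M(\pi^+)$. Otherwise there is a triangle
\begin{equation}\label{eq:flip}
M(\pi^-)\to M(\pi^+)\to M(\pi^0)[d_r]\to M(\pi^-)[1],
\end{equation}
where $d_r\in\{0,1\}$ is given as follows.
\begin{enumerate}
\item[(a)] If $e_{r-1}\ne e_{r+1}$, then $d_r=0$ if and only if $e_{r-1},e_r,e_{r+1}$ are in cyclic order.
\item[(b)] If $p_{r-1}=p_{r+1}$, then $d_r=1-\eps(p_{r+1})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Multiply \eqref{eq:basic} for the edge $e_r$ by the other factors of $M(\pi)$, and shift by $n(\pi^+)=n(\pi^-)+1$. The third term vanishes if $r$ is neutral. Otherwise it is $M(\pi^0)[n(\pi^+)-n(\pi^0)]$. This shift is $\omega(e_{r-1},e_r)+\omega(e_r,e_{r+1})-\omega(e_{r-1},e_{r+1})$ in case (a), and $\omega(e_{r-1},e_r)+\omega(e_r,e_{r-1})-\eps(p_{r-1})$ in case (b). Now use Lemma~\ref{lem:omega}.
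\end{proof}

We also need to read off $d_r$ from the chords.

\begin{Lemma}\label{lem:d}
Let $r$ be a position which is not neutral. Write $e_r=\{h-1,h\}$, $a=s(p_{r-1})$ and $c=t(p_{r+1})$.
\begin{enumerate}
\item[(a)] We have $d_r=0$ if $a=h-1$, or $c=h$, or $a,h-1,h,c$ are distinct and in cyclic order.
\item[(b)] We have $d_r=1$ if $a=h$, or $c=h-1$, or $c,h-1,h,a$ are distinct and in cyclic order.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $a=h-1$, then $p_{r-1}$ is backward and lies on the edge immediately before $e_r$. If $c=h$, then $p_{r+1}$ is backward and lies on the edge immediately after $e_r$. In the third case of (a), we meet $c$ before $a$ when going around from $e_r$. So either $e_r,e_{r+1},e_{r-1}$ are distinct and in cyclic order, or $p_{r-1}=p_{r+1}=(a,c)$ is backward. In each case Lemma~\ref{lem:flip} gives $d_r=0$. Part (b) is the mirror image.
\end{proof}

\section{An exact tensor product}\label{sec:heart}

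We use the following result on exceptional sets. It is obtained by gluing $t$-structures as in \cite[\S1.4]{BBD82}, which does not involve the characteristic of the field.

\begin{Proposition}[{\cite[Proposition 2]{Bez06}}]\label{prop:bez}
Let $\mathcal{T}$ be a $\Bbbk$-linear triangulated category with finite-dimensional spaces $\Hom^\bullet$, generated by a finite or infinite sequence $\nabla_1,\nabla_2,\ldots$. Assume that $\Hom^\bullet(\nabla_i,\nabla_i)=\Bbbk$ and that $\Hom^\bullet(\nabla_i,\nabla_j)=0$ for $i<j$. Let $\Delta_j$ be objects with $\Hom^\bullet(\Delta_j,\nabla_i)=0$ for $i<j$, such that $\Delta_j\cong\nabla_j$ modulo the triangulated subcategory generated by the $\nabla_i$ with $i<j$.

Then $\mathcal{T}$ has a bounded $t$-structure in which $\mathcal{T}^{\le0}$ is the extension closure of the $\Delta_i[n]$, $n\ge0$, and $\mathcal{T}^{\ge0}$ is the extension closure of the $\nabla_i[n]$, $n\le0$. All objects of its heart have finite length. The images of the canonical maps $H^0(\Delta_i)\to H^0(\nabla_i)$ form a complete set of pairwise non-isomorphic simple objects.
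\end{Proposition}

Fix directed edges $p,q$ with underlying edges $e,f$. Let $W_{p,q}$ be the set of words of paths from $p$ to $q$. All of them begin with $e$ and end with $f$. For $w\in W_{p,q}$ consider the paths $\pi$ from $p$ to $q$ with word $w$, and put
$$\Delta_w=M(\pi)\ \text{ if all positions are backward},\qquad \nabla_w=M(\pi)\ \text{ if all positions are forward}.$$
The poset $W_{p,q}$ is countable, and only finitely many elements lie below a given one. We can therefore list it as a sequence which is compatible with $\le$.

\begin{Lemma}\label{lem:exceptional}
The objects $\Delta_w$ and $\nabla_w$ satisfy the hypotheses of Proposition~\ref{prop:bez} in $\cD_{p,q}$. Moreover, $\Hom(\Delta_w,\nabla_w)$ and $\Hom(\Delta_w,\Delta_w)$ are one-dimensional.
\end{Lemma}

\begin{proof}
We first claim that for $Z\in\cD_{p,q}$ we have
\begin{equation}\label{eq:homstalk}
\dim\Hom^\bullet(\Delta_w,Z)=\dim Z(w).
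\end{equation}
Suppose that $w$ has at least two letters, and write $w=euf$ by splitting off the first and the last one. Then $\Delta_w$ is a shift of $\one_pQ_u\one_q$. Besides $Q_w$, this complex has the term $Q_{uf}$ if $p$ is forward, the term $Q_{eu}$ if $q$ is forward, and the term $Q_u$ if both are forward. The corresponding stalks of $Z$ vanish by Lemma~\ref{lem:stalks}\,(a). If $w=e$, the only possible further term is $\one$, and the same argument applies. This proves \eqref{eq:homstalk}, and in particular the assertion on $\Hom(\Delta_w,\Delta_w)$.

By \eqref{eq:basic}, the object $\nabla_{euf}$ is an iterated extension of one shift of $P_{euf}$ and possibly shifts of $P_{uf}$, $P_{eu}$ and $P_u$. Similarly, $\nabla_e$ is built from one shift of $P_e$ and possibly $\one$. None of the words $uf$, $eu$, $u$, $\emptyset$ lies in $W_{p,q}$. So Lemma~\ref{lem:stalks}\,(b) and \eqref{eq:homstalk} yield
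\begin{equation}\label{eq:dual}
\dim\Hom^\bullet(\Delta_v,\nabla_w)=\delta_{v,w}\qquad\text{for }v,w\in W_{p,q}.
\end{equation}

The category $\cD_{p,q}$ is generated by the objects $\one_pQ_u\one_q$ with $u\in W$. Each of them is zero or a shift of some $\Delta_w$, because $\one_pQ_e$ is zero or $\one_p$, and likewise on the right. Flipping one position after the other gives a morphism $\Delta_w\to\nabla_w$. By Lemma~\ref{lem:flip} and induction on the length of $w$, the $\Delta_v$ with $v<w$ generate the same triangulated subcategory as the $\nabla_v$ with $v<w$. This subcategory contains all $M(\pi)$ with $w(\pi)<w$, and hence the cone of $\Delta_w\to\nabla_w$.

It follows that the $\nabla_w$ generate $\cD_{p,q}$. By \eqref{eq:dual} we also get $\Hom^\bullet(\nabla_v,\nabla_w)=0$ unless $w\le v$, and $\Hom^\bullet(\nabla_w,\nabla_w)\cong\Hom^\bullet(\Delta_w,\nabla_w)$. The last two spaces are one-dimensional, so they lie in degree $0$.
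\end{proof}

Let $\cH_{p,q}$ be the heart of the resulting $t$-structure on $\cD_{p,q}$.

\begin{Theorem}\label{thm:exact}
\begin{enumerate}
\item[(a)] For every path $\pi$ from $p$ to $q$, the object $M(\pi)$ lies in $\cH_{p,q}$.
\item[(b)] At a position $r$ which is not neutral there is a short exact sequence
\begin{equation}\label{eq:ses}
\begin{aligned}
&0\to M(\pi^-)\to M(\pi^+)\to M(\pi^0)\to0&&\text{if }d_r=0,\\
&0\to M(\pi^0)\to M(\pi^-)\to M(\pi^+)\to0&&\text{if }d_r=1.
\end{aligned}
\end{equation}
\item[(c)] The product restricts to functors $\cH_{p,b}\times\cH_{b,q}\to\cH_{p,q}$ which are exact in each variable.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) We use induction on the length of the path, so in \eqref{eq:flip} we may assume that $M(\pi^0)$ lies in the heart. As $d_r\ge0$, the condition $M(\pi^-)\in\cD_{p,q}^{\le0}$ implies $M(\pi^+)\in\cD_{p,q}^{\le0}$. Starting from $\Delta_w$, we see that all paths with word $w$ give objects of $\cD_{p,q}^{\le0}$. As $d_r\le1$, the condition $M(\pi^+)\in\cD_{p,q}^{\ge0}$ implies $M(\pi^-)\in\cD_{p,q}^{\ge0}$. Starting from $\nabla_w$, we see that they also give objects of $\cD_{p,q}^{\ge0}$.

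(b) This follows from (a) and \eqref{eq:flip}.

(c) Products $\Delta_v\Delta_w$ and $\nabla_v\nabla_w$ are of the form $M(\pi)$, so they lie in the heart. By the description of the $t$-structure, the product maps $\cD^{\le0}_{p,b}\times\cD^{\le0}_{b,q}$ to $\cD^{\le0}_{p,q}$, and likewise for $\ge0$. Hence it preserves the hearts. It is exact on them since it preserves triangles.
\end{proof}

\section{Simple objects}\label{sec:simples}

For $w\in W_{p,q}$ let $L_w$ be the image of a non-zero map $\Delta_w\to\nabla_w$. By Proposition~\ref{prop:bez} these are the simple objects of $\cH_{p,q}$. We now show that they are again of the form $M(\pi)$.

\begin{Definition}
A position $r$ of a path $\pi$ is a \emph{crossing} if it is not neutral and $\eps(p_r)=d_r$, that is, if $M(\pi)$ is the middle term in \eqref{eq:ses}. Two paths are \emph{equivalent} if they are related by a sequence of flips at neutral positions. A path is \emph{tight} if no equivalent path has a crossing.
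\end{Definition}

\begin{Remark}\label{rem:chords}
Let $p_r=(i,j)$, $a=s(p_{r-1})$ and $c=t(p_{r+1})$. The two chords next to the position $r$ are $(a,j)$ and $(i,c)$. The flip replaces them by $(a,i)$ and $(j,c)$. In $\pi^0$ they are replaced by $(a,c)$, or are just removed if $p_{r-1}=p_{r+1}$. All other chords are unchanged.
\begin{enumerate}
\item[(1)] If $r$ is neutral, then $a=c$. So equivalent paths have the same undirected chords. They also give isomorphic objects.
\item[(2)] If $r$ is a crossing, then neither $(a,j)$ nor $(i,c)$ is degenerate. Indeed, by Lemma~\ref{lem:d} each of the equalities $a=j$ and $c=i$ forces $d_r\ne\eps(p_r)$.
\item[(3)] If $r$ is a crossing and $a,i,j,c$ are distinct, then $(a,j)$ and $(i,c)$ cross, again by Lemma~\ref{lem:d}.
\end{enumerate}
\end{Remark}

\begin{Proposition}\label{prop:tight}
\begin{enumerate}
\item[(a)] If $\pi$ is tight, then $M(\pi)\cong L_{w(\pi)}$.
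\item[(b)] Every $w\in W_{p,q}$ is the word of a tight path from $p$ to $q$, and this path is unique up to equivalence.
\item[(c)] Every composition factor of the object of a degenerate path is the object of a tight degenerate path.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $\eps_r=\eps(p_r)$, and call a position $r$ \emph{returning} if $e_{r-1}=e_{r+1}$. A position which is not returning is never neutral, and its number $d_r$ depends only on the word. A returning position is neutral if $\eps_{r-1}\ne\eps_{r+1}$, and otherwise it has $d_r=1-\eps_{r+1}$.

(a) Let $w=w(\pi)$. Replace $\pi$ by an equivalent path with as many forward edges as possible. Then no backward position is neutral or a crossing, so all backward positions have $d_r=0$. We flip them one at a time, from left to right. When the turn of a returning position $r$ comes, we still have $\eps_{r+1}=1$. So every position is neutral or has $d_r=0$ at the moment when it is flipped. By \eqref{eq:ses}, each step gives a monomorphism, and $M(\pi)$ embeds in $\nabla_w$.

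Now choose an equivalent path with as many backward edges as possible. All its forward positions have $d_r=1$. If we flip them from left to right, each is neutral or has $d_r=1$ at the moment when it is flipped. By \eqref{eq:ses}, the object $M(\pi)$ is a quotient of $\Delta_w$. Since $M(\pi)\neq0$, it is the image of a non-zero map $\Delta_w\to\nabla_w$.

(c) We use induction on the length of the object $M(\pi)$. If $\pi$ is tight, we apply (a). Otherwise we may assume that $\pi$ has a crossing, by Remark~\ref{rem:chords}\,(1). Then $M(\pi)$ is an extension of the objects of two other paths. Both objects are non-zero, so both have smaller length. A degenerate chord of $\pi$ survives in both paths by Remark~\ref{rem:chords}\,(2).

(b) The same induction shows that every composition factor of any $M(\pi)$ is the object of a tight path. Applied to $\Delta_w$, this gives existence.

For uniqueness, note that a tight path has $\eps_r=1-d_r$ at each position which is not returning. Let $r_0+1,\ldots,r_1-1$ be a maximal run of returning positions. The values $\eps_{r_0}$ and $\eps_{r_1}$ are then determined by $w$, $p$ and $q$. Consider the places where the sequence $\eps_{r_0},\ldots,\eps_{r_1}$ changes its value. A neutral flip within the run moves such a place by one step, and two neighbouring such places form a crossing. So a tight path has at most one such place. Whether there is one is determined by $\eps_{r_0}$ and $\eps_{r_1}$, and neutral flips move it anywhere in the run.
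\end{proof}

\section{The frieze category}\label{sec:category}

The entries $c_{i,i}$ of a frieze pattern are zero. We impose the analogous condition on our categories.

\begin{Definition}
Let $\cN_{p,q}$ be the Serre subcategory of $\cH_{p,q}$ generated by the objects of degenerate paths, and put $\cC_{p,q}=\cH_{p,q}/\cN_{p,q}$.
\end{Definition}

By Proposition~\ref{prop:tight}, the simple objects of $\cC_{p,q}$ correspond bijectively to the equivalence classes of tight non-degenerate paths from $p$ to $q$. All objects have finite length, and morphism spaces are finite-dimensional.

A product in which one factor lies in $\cN$ is filtered by products of composition factors. These are objects of degenerate paths, so the product lies in $\cN$ again. Therefore the product descends, together with its associativity and unit constraints, to functors $\cC_{p,b}\times\cC_{b,q}\to\cC_{p,q}$ which are exact in each variable.

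The group $G$ permutes the letters of $W$, and so it acts strictly on $\cD$ by monoidal automorphisms. As $\omega$ is invariant, $g\in G$ sends $M(\pi)$ to $M(g\pi)$. We can thus identify $\cC_{p,q}$ with $\cC_{gp,gq}$, compatibly with products.

\begin{Definition}
The \emph{frieze category} $\cC_\Sigma$ is the direct sum of the categories $\cC_{p,q}$ over all $G$-orbits of pairs $(p,q)$. The product of $Z\in\cC_{p,b}$ and $Z'\in\cC_{b',q}$ is $Z\,g(Z')$ if $b=gb'$, and it is zero if $b$ and $b'$ lie in different orbits.
\end{Definition}

Here $g$ is unique because the action is free. So $\cC_\Sigma$ is an abelian monoidal category with exact product and with unit $\bigoplus_{p\in B/G}\one_p$. We call $Z\in\cC_{p,q}$ \emph{invertible} if there is $Z^{-1}\in\cC_{q,p}$ with $ZZ^{-1}\cong\one_p$ and $Z^{-1}Z\cong\one_q$. A simple object is \emph{prime} if it is not invertible and not a product of two composable non-invertible objects.

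Put $Y_{p,q}=M(p,q)$ if $p$ and $q$ lie on different edges, $Y_{p,p}=\one_p$ and $Y_{p,\bar p}=0$. In $\cC_{p,q}$ we have $Y_{p,q}\cong0$ whenever $s(p)=t(q)$.

\begin{Lemma}\label{lem:absorb}
If $s(p)=s(b)$ or $t(b)=t(q)$, then $Y_{p,b}Y_{b,q}\cong Y_{p,q}$ in $\cC_{p,q}$. In particular, if $p$ and $q$ have the same source or the same target, then $Y_{p,q}$ is invertible with inverse $Y_{q,p}$.
\end{Lemma}

\begin{proof}
We treat the case $s(p)=s(b)$; the other one is symmetric. The claim is clear if $b\in\{p,q\}$. If $q=\bar b$, both sides vanish. Otherwise $(p,b,q)$ is a path, and its flip $(p,\bar b,q)$ is degenerate. If the middle position is neutral, both sides vanish again. If not, then $M(p,\bar b,q)$ is an end term of \eqref{eq:ses} by Remark~\ref{rem:chords}\,(2). So the other two terms become isomorphic in the quotient.
\end{proof}

\begin{Definition}
For a diagonal $(i,j)$ we put $C_{i,j}=Y_{\sigma_i,\tau_j}$.
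\end{Definition}

The path $(\sigma_i,\tau_j)$ has the single chord $(i,j)$. If $j=i\pm1$, then $\sigma_i$ and $\tau_j$ have the same source or the same target, so $C_{i,j}$ has the inverse $Y_{\tau_j,\sigma_i}$. We can therefore form monomials in the objects $C_{i,j}$, just as in $\cU_\Sigma$. For $s(p)\ne t(q)$, Lemma~\ref{lem:absorb} gives
\begin{equation}\label{eq:YC}
Y_{p,q}\cong Y_{p,\sigma_{s(p)}}\,C_{s(p),t(q)}\,Y_{\tau_{t(q)},q}.
\end{equation}
Each outer factor is a summand of the unit or the inverse of the object of a boundary edge. For $b=(i,j)\in B$, the same lemma gives $C_{i,j}\cong Y_{\sigma_i,b}Y_{b,\tau_j}$ with both factors invertible, and hence
\begin{equation}\label{eq:CY}
C_{a,j}C_{i,j}^{-1}C_{i,c}\cong Y_{\sigma_a,\tau_j}Y_{\tau_j,b}\,Y_{b,\sigma_i}Y_{\sigma_i,\tau_c}\cong Y_{\sigma_a,b}Y_{b,\tau_c}.
\end{equation}

\begin{Proposition}\label{prop:relations}
The isomorphisms and the non-split exact sequences in part (b) of the theorem in the introduction exist.
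\end{Proposition}

\begin{proof}
Let $b$ lie on the edge $\{j-1,j\}$. The middle position of the path $(\sigma_a,b,\tau_a)$ is neutral. By \eqref{eq:CY}, this gives the isomorphism.

Now let $a,j-1,j,c$ be distinct and in cyclic order. By Lemma~\ref{lem:d}, the path $(\sigma_a,b,\tau_c)$ has $d_1=0$ and the path $(\sigma_c,b,\tau_a)$ has $d_1=1$. So the two sequences are instances of \eqref{eq:ses}. Their middle terms have the form $\nabla_w$ and $\Delta_w$, and they have endomorphism ring $\Bbbk$ in the heart by Lemma~\ref{lem:exceptional}. The end terms belong to tight non-degenerate paths. Thus the middle terms have no composition factor in $\cN$, and their endomorphism rings do not change in the quotient. Hence they are indecomposable there.
\end{proof}

\begin{Proposition}\label{prop:simple}
Every simple object of $\cC_\Sigma$ is isomorphic to a monomial. Every monomial in the curves of one triangulation is simple.
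\end{Proposition}

\begin{proof}
A simple object is the object $Y_{p_0,p_1}\cdots Y_{p_{\ell-1},p_\ell}$ of a non-degenerate path, so it is a monomial by \eqref{eq:YC}.

Conversely, the chord of $Y_{\tau_j,\sigma_i}$ is $(j+1,i+1)$, which is an edge when $j=i\pm1$. A monomial in the curves of a triangulation is therefore the object of a non-degenerate path $\pi$ in which no two chords cross. We show that all such objects are simple in the quotient, by induction on the length of $M(\pi)$ in the heart.

If $\pi$ is tight we are done. Otherwise we may assume that it has a crossing $r$. In the notation of Remark~\ref{rem:chords}, the points $a,i,j,c$ are not distinct. So $a=i$, or $c=j$, or $a=c$. In the first two cases the flipped path is degenerate, and every chord of $\pi^0$ is a chord of $\pi$. In the third case $\pi^0$ is degenerate, and the flipped path has the same undirected chords as $\pi$. In all cases \eqref{eq:ses} shows that $M(\pi)$ is isomorphic in the quotient to an object covered by the induction hypothesis.
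\end{proof}

\begin{Example}
Whether a monomial is simple depends on more than the crossings of its diagonals.
\begin{enumerate}
\item[(1)] On the heptagon, $C_{0,2}C_{3,2}^{-1}C_{3,5}C_{6,5}^{-1}C_{6,1}$ is the object of the tight path $(\sigma_0,\tau_2,\tau_5,\tau_1)$. It is simple, although $(0,2)$ crosses $(6,1)$.
\item[(2)] On the pentagon, no two consecutive diagonals in $C_{0,2}C_{3,2}^{-1}C_{3,0}C_{1,0}^{-1}C_{1,3}$ cross. But a triangle isomorphism turns it into $C_{0,3}C_{2,3}^{-1}C_{2,0}C_{1,0}^{-1}C_{1,3}$, which is not simple by Proposition~\ref{prop:relations}.
\end{enumerate}
\end{Example}

We turn to duals. A left dual $Z^*$ of $Z$ comes with maps $Z^*Z\to\one$ and $\one\to ZZ^*$ satisfying the two zigzag identities. The next lemma is a general fact, whose proof we include for completeness.

\begin{Lemma}\label{lem:extension}
Let $\cC$ be an essentially small abelian monoidal category with exact product in which all objects have finite length. If all simple objects have left duals, then so do all objects. The same holds for right duals.
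\end{Lemma}

\begin{proof}
The product extends to the Grothendieck category $\mathrm{Ind}\,\cC$, where it is exact and preserves colimits. So $T\mapsto TZ$ has a right adjoint $[Z,-]$. The object $Z$ has a left dual in $\mathrm{Ind}\,\cC$ if and only if the natural maps $T\,[Z,\one]\to[Z,T]$ are isomorphisms, and in that case $Z^*=[Z,\one]$.

Let $0\to Z'\to Z\to Z''\to0$ be exact, where $Z'$ and $Z''$ have left duals in $\cC$. If $I$ is injective, then $\Hom(T,[-,I])$ is exact for all $T$, so $[-,I]$ is exact. We apply this to an injective resolution of an arbitrary object $T$. Since the functor $[Z'',-]$ is exact, the long exact sequence shows that
$$0\to[Z'',T]\to[Z,T]\to[Z',T]\to0$$
is exact. By the five lemma, $T\,[Z,\one]\to[Z,T]$ is an isomorphism. The dual $[Z,\one]$ has finite length, so it lies in $\cC$. Induction on the length finishes the proof. For right duals we reverse the product.
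\end{proof}

\begin{Proposition}\label{prop:rigid}
We have $C_{i,j}^*\cong C_{j+1,j}^{-1}C_{j+1,i+1}C_{i,i+1}^{-1}$, and $\cC_\Sigma$ is a multitensor category.
\end{Proposition}

\begin{proof}
Write $P=\one_{\sigma_i}$ and $Q=\one_{\tau_j}$. Since $n(\sigma_i,\tau_j)+n(\tau_j,\sigma_i)=0$, we have $C_{i,j}=PQ[n]$ and $Y_{\tau_j,\sigma_i}=QP[-n]$ for some $n$. The maps $P\to\one$ and $\one\to Q$ induce morphisms
$$(QP)(PQ)\cong QPQ\to QQ\cong Q,\qquad P\cong PP\to PQP\cong(PQ)(QP).$$
Up to unit isomorphisms, the two zigzag composites are $QPP\to QPQP\to QQP$ and $PPQ\to PQPQ\to PQQ$. By functoriality of the product they equal $QPP\to QP\to QQP$ and $PPQ\to PQ\to PQQ$, which consist of unit isomorphisms. Hence $QP$ is a left dual of $PQ$, and $Y_{\tau_j,\sigma_i}$ is a left dual of $C_{i,j}$. This duality holds in the hearts and passes to the quotients. The stated formula follows from \eqref{eq:YC}.

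The formula also shows that every $C_{k,l}$ is a left dual up to invertible factors, so it has a right dual. Thus all monomials have both duals. Now apply Proposition~\ref{prop:simple} and Lemma~\ref{lem:extension}.
\end{proof}

\section{The frieze category categorifies the frieze ring}\label{sec:main}

We can now state the main result in terms of the category constructed above.

\begin{Theorem}\label{thm:main}
The frieze category $\cC_\Sigma$ is a multitensor category with $K_0(\cC_\Sigma)\cong\cU_\Sigma$, and the objects $C_{i,j}$ have the properties (a)--(d) listed in the introduction.
\end{Theorem}

It remains to compute the Grothendieck ring and to find the prime objects. We do this in four lemmas. Put $x_{i,i}=0$ and
$$y_{p,q}=x_{s(p),t(p)}^{-1}\,x_{s(p),t(q)}\in\cA_X\qquad\text{for }p,q\in B,$$
so that $y_{p,p}=1$ and $y_{p,\bar p}=0$.

\begin{Lemma}\label{lem:phi}
There are additive maps $\varphi:K_0(\cC_{p,q})\to\cA_X$, compatible with products, such that $\varphi[M(\pi)]=y_{p_0,p_1}\cdots y_{p_{\ell-1},p_\ell}$ for all paths $\pi$.
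\end{Lemma}

\begin{proof}
In $K_0(\cH_{p,q})$ we have the relations $[M(\pi^+)]-[M(\pi^-)]=(-1)^{d_r}[M(\pi^0)]$, where the right side is read as zero at a neutral position. They express every $[M(\pi)]$ in the basis formed by the $[\Delta_w]$, so they are defining relations. To define $\varphi$ on $K_0(\cH_{p,q})$ it is therefore enough to check, in the notation of Lemma~\ref{lem:d}, that
$$x_{a,h}x_{h-1,h}^{-1}x_{h-1,c}-x_{a,h-1}x_{h,h-1}^{-1}x_{h,c}=(-1)^{d_r}x_{a,c}.$$
At a neutral position we have $a=c$, and the right side is zero.

If $a=h-1$ or $c=h$, the left side is $x_{a,c}$. If $a=h$ or $c=h-1$, it is $-x_{a,c}$. Both agree with Lemma~\ref{lem:d}. If $a=c\notin\{h-1,h\}$, the equation is \eqref{eq:triangle}. If the four points are distinct, it is \eqref{eq:ptolemy}, with $(i,j,k,l)=(a,h-1,h,c)$ for $d_r=0$ and $(i,j,k,l)=(a,h,h-1,c)$ for $d_r=1$.

Finally, $\varphi$ vanishes on degenerate paths. By Proposition~\ref{prop:tight}\,(c) their classes span $K_0(\cN_{p,q})$, so $\varphi$ factors through $K_0(\cC_{p,q})$.
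\end{proof}

\begin{Lemma}\label{lem:injective}
The maps $\varphi:K_0(\cC_{p,q})\to\cA_X$ are injective.
\end{Lemma}

\begin{proof}
We first realize $K_0(\cC_{p,q})$ by operators on a configuration of subspaces. The ring $K_0(\cD)$ is the monoid ring $\ZZ[W]$. It contains $K_0(\cH_{p,q})$, because $[\Delta_w]$ is $\pm w$ plus a combination of smaller words. The classes $\rho_b=[\one_b]$ are idempotents with $\rho_b+\rho_{\bar b}=1$, and they generate $\ZZ[W]$.

Let $J\subset\CC[W]$ be the ideal generated by all $\rho_b\rho_{b'}$ with $s(b)=t(b')$, and put $V=\CC[W]/J$. The space $\rho_pJ\rho_q$ is spanned by the products $\rho_p\cdots\rho_q$ which contain such a pair of neighbours. Each of these is zero or, up to sign, the class of a degenerate path. Hence $\rho_pJ\rho_q=K_0(\cN_{p,q})\otimes\CC$, and the free abelian group $K_0(\cC_{p,q})$ embeds in $V$.

If $t(b)=t(b')=i$, then $(1-\rho_b)\rho_{b'}=0$ in $V$. So $V_i=\rho_bV$ depends only on $i$. Left multiplication by $\rho_b$ is the projection onto $V_{t(b)}$ along $V_{s(b)}$.

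Let $z\in K_0(\cC_{p,q})$ be non-zero. Our next step is to detect $z$ in finite dimension. Write it as a combination of products of at most $\ell$ factors $\rho_b$, where $b$ lies in a finite set $B_0$ which is closed under reversal. Let $V^0\subset V$ be the span of all such products, including $1$. Put $N=\dim V^0$ and embed $V^0$ in $\CC^{2N}$.

For the ends $i$ of the edges in $B_0$, choose $N$-dimensional subspaces $V_i'\supset V_i\cap V^0$ such that $V'_{s(b)}\oplus V'_{t(b)}=\CC^{2N}$ for all $b\in B_0$. This is possible because each of these conditions defines a non-empty Zariski open subset of a product of Grassmannians. Let $\rho_b$ act on $\CC^{2N}$ as the projection onto $V'_{t(b)}$ along $V'_{s(b)}$. If $v$ is a product of fewer than $\ell$ factors, then both summands of $v=\rho_bv+\rho_{\bar b}v$ lie in $V^0$. So the old and the new action of $\rho_b$ agree on $v$. Consequently $z$ sends the vector $1$ to the vector $z\neq0$.

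Acting by a non-zero operator is an open condition. We may therefore move the $V'_i$ so that they are pairwise complementary, and then choose $V'_i$ for the remaining $i\in X$, one at a time, keeping this property. Now $\CC^{2N}$ is a module over $\CC[W]/J$ on which $z$ acts non-trivially. Let $\alpha_i$, $\beta_i$ and $\psi$ be as in Example~\ref{ex:models}\,(2) for these subspaces.

It remains to compare signs. We claim that there is a function $\eta:B\to\{\pm1\}$ with
$$(-1)^{n(b,b')}=\eta(b)\eta(b')\sgn(s(b),t(b))\sgn(s(b),t(b'))$$
for every non-degenerate path $(b,b')$. By Lemma~\ref{lem:omega}, a change of $\omega$ only changes $\eta$, so we may take $\omega=\omega_0$. Let $e,e'$ be the edges of $b,b'$. Suppose that on the edge $\{o-1,o\}$, and only there, we count $o-1$ as the least vertex instead of the greatest. Then the last two factors are $(-1)^{\eps(b)}$ and $(-1)^{\omega_0(e,e')}$. Since $s(b)$ occurs twice, returning to the true order is compensated by $\eta(o,o-1)=-1$ and $\eta=1$ elsewhere. This proves the claim.

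The element $\rho_b$ acts as $\alpha_{t(b)}(\beta_{s(b)}\alpha_{t(b)})^{-1}\beta_{s(b)}$. So the claim gives $[Y_{b,b'}]\,\alpha_{t(b')}=\eta(b)\eta(b')\,\alpha_{t(b)}\,\psi(y_{b,b'})$. Multiplying along paths, we obtain
$$z\,\alpha_{t(q)}=\eta(p)\eta(q)\,\alpha_{t(p)}\,\psi(\varphi(z)).$$
The left side is non-zero because $z=z\rho_q$ acts non-trivially. Hence $\varphi(z)\neq0$.
\end{proof}

\begin{Lemma}\label{lem:K0}
There is a ring isomorphism $K_0(\cC_\Sigma)\to\cU_\Sigma$ with $[\one_p]\mapsto E_{p,p}$ and $[C_{i,j}]\mapsto x_{i,j}$.
\end{Lemma}

\begin{proof}
Put $\theta_{\sigma_i}=x_{i,i+1}$ and $\theta_{\tau_i}=1$. Sending $z\in K_0(\cC_{p,q})$ to $\theta_p\varphi(z)\theta_q^{-1}E_{p,q}$ defines a ring homomorphism from $K_0(\cC_\Sigma)$ to matrices over $\cA_\Sigma$. It takes the stated values. Its image is $\cU_\Sigma$, since all simple objects are monomials.

For injectivity, choose a set $S$ of representatives for $X/G$, and let $g_i\in G$ be the element with $i\in g_iS$. The assignment $x_{i,j}\mapsto g_i^{-1}x_{i,j}g_j$ is constant on $G$-orbits and respects \eqref{eq:triangle} and \eqref{eq:exchange}. So it defines a homomorphism from $\cA_\Sigma$ to the skew group ring $\cA_X\rtimes G$. For $z\in K_0(\cC_{p,q})$ it sends the image of $\varphi(z)$ to $g_{t(p)}^{-1}\varphi(z)g_{t(q)}$. If $p$ is fixed and $q$ runs through a $G$-orbit, these elements lie in different homogeneous components of the skew group ring. The assertion now follows from Lemma~\ref{lem:injective}.
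\end{proof}

\begin{Lemma}\label{lem:prime}
Up to invertible factors, the prime simple objects are exactly the $C_{i,j}$ with $j\ne i\pm1$.
\end{Lemma}

\begin{proof}
Compose $\varphi$ with the homomorphism of Example~\ref{ex:models}\,(1). The class of a monomial goes to a Laurent monomial in the linear forms of the edges, multiplied by the linear forms $\pm(\xi_j-\xi_i)$ of its other diagonals. In particular, monomials are non-zero. So products of composable non-zero objects are non-zero, and by exactness the factors of a simple object are simple.

By unique factorization of polynomials, the number $\nu$ of factors of a monomial which are not edges depends only on its isomorphism class. This number is additive under products, and it vanishes precisely for the invertible simple objects. As every simple object is a monomial, it is prime if and only if $\nu=1$.
\end{proof}

Propositions~\ref{prop:relations}, \ref{prop:simple} and \ref{prop:rigid}, together with Lemmas~\ref{lem:K0} and \ref{lem:prime}, prove Theorem~\ref{thm:main}.
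\medskip

We end by returning to frieze patterns. A \emph{character} with values in a ring $R$ is a family of additive maps $\chi:K_0(\cC_{p,q})\to R$ which is compatible with products and satisfies $\chi(\one_p)=1$. By Proposition~\ref{prop:simple}, it is determined by the elements $c_{i,j}=\chi(C_{i,j})$.

Following \cite{CHJ24}, a \emph{noncommutative frieze} on a polygon is a family of invertible elements $c_{i,j}\in R$ which satisfies \eqref{eq:triangle} for any three consecutive vertices and \eqref{eq:exchange} in all quadrangles with vertices $i,i+1,j,j+1$. By \cite[Theorem 7.1]{CHJ24}, such a family satisfies all relations \eqref{eq:triangle} and \eqref{eq:exchange}.

\begin{Corollary}\label{cor:friezes}
Let $\Sigma$ be the $m$-gon.
\begin{enumerate}
\item[(a)] The noncommutative friezes over $R$ correspond bijectively to the $R$-valued characters of $\cC_\Sigma$ for which all $\chi(C_{i,j})$ are invertible.
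\item[(b)] The Conway--Coxeter friezes correspond bijectively to the $\ZZ$-valued characters which are positive on all non-zero objects. In particular, these characters are in bijection with the triangulations of the $m$-gon.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) A frieze defines a homomorphism $\cA_\Sigma\to R$, and hence a character by Lemma~\ref{lem:K0}. Conversely, by Proposition~\ref{prop:relations} the values of a character satisfy \eqref{eq:triangle} and \eqref{eq:ptolemy} whenever $\{j,k\}$ is an edge. If they are invertible, they also satisfy \eqref{eq:exchange} in this case. This includes all local relations, because each vertex of a quadrangle $i,i+1,j,j+1$ lies on a side which is an edge.

(b) A Conway--Coxeter frieze defines a character by (a), applied to $R=\mathbb{Q}$. This character takes positive integral values on monomials, and hence on all non-zero objects.

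Conversely, a positive integral character is $1$ on invertible objects, so $c_{i,i\pm1}=1$. The triangle isomorphisms give $c_{a,j-1}c_{j,a}=c_{a,j}c_{j-1,a}$. Thus $c_{a,j}/c_{j,a}$ does not depend on $j$, and it equals $1$. The exact sequences with $c=a-1$ now give $c_{a,j}c_{a-1,j-1}-c_{a,j-1}c_{a-1,j}=1$, which is Coxeter's rule. The last assertion is the theorem of Conway and Coxeter \cite{CC73}.
\end{proof}

\end{document}
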